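\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ran}{Ran}
\def\R{{\mathbb R}}
\def\h{{\mathcal H}}
\def\p{{\mathcal P}}
\def\Oc{{\mathcal O}}
\def\la{\langle}
\def\ra{\rangle}
\def\ep{\epsilon}

\begin{document}

\title[An elementary upper bound]{An elementary upper bound for the number of interior transmission eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Dimassi--Petkov bound for the counting function $N(r)$ of the complex interior transmission eigenvalues (ITE). We show that
$$N(r) \leq (e + o(1))\, W r^{n/2}, \quad r \to \infty,$$
where $W$ is the Weyl constant, so that their factor $3\sqrt 3$ is replaced by $e$. The proof uses integration by parts, the mean value property of harmonic functions and Weyl's law for the Dirichlet problem.
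\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a smooth bounded domain in $\R^n$, $n \geq 2$, and let $m \in C^\infty(\bar\Omega)$ be a real function such that
\begin{equation} \label{eq:hyp}
\rho := 1 + m > 0 \ \text{ in } \bar\Omega, \qquad m \neq 0 \ \text{ at every point of } \partial\Omega.
\end{equation}
Thus $m$ may vanish inside $\Omega$, and it may have different signs on different components of $\partial\Omega$. The interior transmission problem is
\begin{equation} \label{eq:ite}
-\Delta u = \lambda u, \quad -\Delta v = \lambda \rho v \ \text{ in } \Omega, \qquad u - v = \partial_\nu (u - v) = 0 \ \text{ on } \partial\Omega.
\end{equation}
For a function $w \in L^2(\Omega)$ with $\Delta w \in L^2(\Omega)$, the vanishing of both Cauchy data is equivalent to $w \in H_0^2(\Omega)$. So (\ref{eq:ite}) is the eigenvalue problem in $\h = L^2(\Omega) \oplus L^2(\Omega)$ for the operator
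\begin{gather*}
\p(u, v) = (-\Delta u, -\rho^{-1}\Delta v),\\
D(\p) = \{(u, v) \in \h:\: \Delta u, \Delta v \in L^2(\Omega),\ u - v \in H_0^2(\Omega)\}.
\end{gather*}
Its non-zero eigenvalues are the interior transmission eigenvalues (ITE). We count them with algebraic multiplicity:
$$N(r) = \sum_{0 < |\lambda| \leq r} \dim E_\lambda, \qquad E_\lambda = \bigcup_{k \geq 1} \ker (\p - \lambda)^k.$$
The part of this sum with $|\arg\lambda| \leq \theta$ is denoted by $N(\theta, r)$. The Weyl constant of the problem is
$$W = \frac{\omega_n}{(2\pi)^n} \int_\Omega \bigl(1 + (1 + m(x))^{n/2}\bigr)\, dx,$$
with $\omega_n$ the measure of the unit ball.

For the role of the (ITE) in scattering theory we refer to the survey \cite{CV}. Their discreteness was proved in \cite{Sy}, \cite{R1}; see also \cite{K}, \cite{NN1}. Counting them is delicate because $\p$ is not self-adjoint and (\ref{eq:ite}) is not parameter-elliptic. Dimassi and Petkov \cite[Theorem 1]{DP} showed that for small $\theta > 0$
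\begin{equation} \label{eq:DP}
N(\theta, r) \leq 3\sqrt 3\,(1 + \ep(\theta))\, W r^{n/2} + C_\theta, \quad r \geq r(\theta),
\end{equation}
where $\ep(\theta) \to 0$ as $\theta \to 0$. Their proof constructs a semi-classical parametrix for a fourth order system with four boundary conditions.

The asymptotics $N(r) \sim W r^{n/2}$ is due to Robbiano \cite{R2} and, when $m$ has no zeros, to Faierman \cite{F}. The proof in \cite{R2} combines the pseudodifferential resolvent estimates of \cite{R1} with Agmon's trace theory and a Tauberian theorem. Petkov and Vodev \cite{PV} obtained a remainder estimate by semi-classical analysis of the Dirichlet-to-Neumann map. Fornerod and Nguyen \cite{FN}, continuing \cite{NN2}, treated coefficients of finite smoothness by developing an $L^p$ regularity theory for the system. Each of these results implies (\ref{eq:DP}), and each requires a detailed study of the boundary problem with a large parameter.

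Here we prove (\ref{eq:DP}) with no parametrix or trace formula, and without solving the inhomogeneous transmission problem. No earlier result on the (ITE) is used, not even their discreteness.

\begin{thm}
Assume $(\ref{eq:hyp})$. Then $N(r)$ is finite for every $r > 0$, and
\begin{equation} \label{eq:main}
\limsup_{r \to \infty}\, r^{-n/2} N(r) \leq e\, W.
\end{equation}
\end{thm}

Since $N(\theta, r) \leq N(r)$ and $e < 3 < 3\sqrt 3$, the theorem of Dimassi and Petkov follows.

\begin{cor}
There is $r_0 > 0$ such that $N(\theta, r) \leq 3 W r^{n/2}$ for all $\theta$ and all $r \geq r_0$. In particular, $(\ref{eq:DP})$ holds with $r(\theta) = r_0$ and any positive $\ep(\theta)$, $C_\theta$.
\end{cor}

We do not recover the asymptotics of \cite{R2}; the contribution of this note is the proof. It also applies to Lipschitz domains and bounded measurable $m$ (see Remark 1).

The idea is to compare $\p$ with the decoupled Dirichlet problem. Every $U \in D(\p)$ has the form $U = U_0 + (h, h)$, where $U_0$ vanishes on $\partial\Omega$ and $h$ is harmonic. At energies up to $t$, the part $U_0$ is small in a boundary layer of width $\delta \ll t^{-1/2}$. On the other hand, $\Oc(\delta^{1-n})$ linear conditions suffice to make $h$ small outside this layer. If $U$ is in the range of $\p$, Green's formula and (\ref{eq:hyp}) then force $h$ to be small in all of $\Omega$. This is done in Section 3, and it controls all but a bounded number of the singular values of $\p$ on a span of generalized eigenfunctions. An energy estimate for a shifted operator $\p + \tau$, proved in Section 2, controls the others. In Section 4 we pass to eigenvalues by taking the determinant of a finite matrix.

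Several ingredients have well-known antecedents. Passing from singular values to eigenvalues by Weyl's inequality \cite{W} is the strategy of \cite{DP}, which goes back to \cite{Sj}. We need only its trivial case, and the factor $e$ is the usual loss in this step. Energy estimates on the negative axis are the basis of the discreteness proofs in \cite{Sy}, \cite{K}, and Proposition 1 is a variant of these. Splitting off a harmonic function is familiar from the study of the Krein Laplacian \cite{G}, \cite{AGMT}. Lemma 2 is a standard use of the mean value property, as in \cite{L} and in the theory of harmonic Toeplitz operators \cite{CLN}. The step which we believe to be new is Proposition 2.

\section{Lower bound for $\p + \tau$}

For scalar functions, $\la\cdot, \cdot\ra$ and $\|\cdot\|$ denote the scalar product and the norm of $L^2(\Omega)$, and $\|\cdot\|_E$ is the norm of $L^2(E)$. We give $\h$ the Hilbert norm
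$$\|(u, v)\|^2 = \int_\Omega (|u|^2 + \rho |v|^2)\, dx.$$
The constants $C$, and those in $\Oc(\cdot)$, depend only on $\Omega$ and $m$. Put $d(x) = {\rm dist}(x, \partial\Omega)$ and $\Omega_\delta = \{x \in \Omega:\: d(x) < \delta\}$. We recall the volume bound and the Poincar\'e inequality for a boundary layer:
\begin{equation} \label{eq:layer}
{\rm vol}\,(\Omega_\delta) \leq C\delta, \qquad \|\varphi\|_{\Omega_\delta} \leq C\delta\, \|\nabla\varphi\|, \qquad \delta > 0,\ \varphi \in H_0^1(\Omega).
\end{equation}

By (\ref{eq:hyp}), the sign of $m$ is locally constant near $\partial\Omega$. Hence we can fix $0 < \delta_0 < 1$, $m_0 > 0$ and a real function $\sigma \in C^\infty(\bar\Omega)$ such that
\begin{equation} \label{eq:sigma}
\sigma m = |m| \geq m_0 \quad \text{and} \quad \nabla\sigma = 0 \quad \text{in } \Omega_{\delta_0}.
\end{equation}
Let $K$ be the compact set $\Omega \setminus \Omega_{\delta_0}$. We shall use Green's formula in the following form.

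\begin{lem}
If $w \in H_0^2(\Omega)$ and $y, \Delta y \in L^2(\Omega)$, then
$$|\la\sigma\Delta w, y\ra - \la\sigma w, \Delta y\ra| \leq C \|\nabla w\|\, \|y\|_K.$$
\end{lem}

{\bf Proof.} The function $\sigma w$ is a limit in $H^2$ of test functions, so $\la\sigma w, \Delta y\ra = \la\Delta(\sigma w), y\ra$. The difference $\Delta(\sigma w) - \sigma\Delta w = 2\nabla\sigma\cdot\nabla w + w\Delta\sigma$ vanishes outside $K$, and its norm is at most $C\|\nabla w\|$. \hfill\qed

\begin{prop}
There exists $\tau \geq 1$ such that $\|(\p + \tau) U\| \geq \|U\|$ for all $U \in D(\p)$.
\end{prop}

{\bf Proof.} Let $\tau \geq 1$, and suppose that $U = (u, v) \in D(\p)$ satisfies $\|U\| = 1$ and $\|(\p + \tau) U\| \leq 1$. It suffices to show that $\tau \leq C$. With $w = u - v \in H_0^2(\Omega)$ we have, in $L^2(\Omega)$,
\begin{equation} \label{eq:sys}
\Delta u = \tau u + \Oc(1), \quad \Delta v = \tau\rho v + \Oc(1), \quad \Delta w = \tau(u - \rho v) + \Oc(1).
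\end{equation}

First, $U$ is small on $K$. Fix $0 \leq \chi \in C_0^\infty(\Omega)$ equal to $1$ on $K$. Since $u \in H^2_{\rm loc}(\Omega)$, we have $\Delta |u|^2 \geq 2\re(\bar u\Delta u)$, and likewise for $v$. Integrating against $\chi$ and using (\ref{eq:sys}), we get
\begin{equation} \label{eq:int}
2\tau \int_K (|u|^2 + \rho|v|^2)\, dx \leq \int_\Omega (|u|^2 + |v|^2)\Delta\chi\, dx + C = \Oc(1).
\end{equation}

Next, pairing the last equation in (\ref{eq:sys}) with $w$ gives
$$\|\nabla w\|^2 + \tau\re\la u - \rho v, u - v\ra = \Oc(1).$$
Therefore $\|\nabla w\| \leq C\tau^{1/2}$ and
\begin{equation} \label{eq:A}
1 - \int_\Omega (1 + \rho)\re(u\bar v)\, dx = \re\la u - \rho v, u - v\ra \leq C\tau^{-1}.
\end{equation}
Since $(u - \rho v) - \rho w = -mu$, the equations (\ref{eq:sys}) also give
$$\la\sigma\Delta w, v\ra - \la\sigma w, \Delta v\ra = -\tau\la\sigma m u, v\ra + \Oc(1).$$
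By Lemma 1 the left hand side is $\Oc(\tau^{1/2})$, so $\re\la\sigma m u, v\ra \leq C\tau^{-1/2}$. Adding this to (\ref{eq:A}), we find
\begin{equation} \label{eq:B}
1 \leq \int_\Omega (1 + \rho - \sigma m)\re(u\bar v)\, dx + C\tau^{-1/2}.
\end{equation}
In $\Omega_{\delta_0}$ we have $1 + \rho - \sigma m = 2\min(1, \rho)$, so there the integrand is at most $\kappa(|u|^2 + \rho|v|^2)$, where
$$\kappa = \sup_{\Omega_{\delta_0}}\, \min(\rho^{1/2}, \rho^{-1/2}) < 1$$
by (\ref{eq:sigma}). The integral over $K$ is $\Oc(\tau^{-1})$ by (\ref{eq:int}). Thus (\ref{eq:B}) yields $1 \leq \kappa + C\tau^{-1/2}$, which bounds $\tau$. \hfill\qed

\section{Comparison with the Dirichlet problem}

Let $\p_D$ be given by the same expression as $\p$, on the pairs $u, v \in H_0^1(\Omega)$ with $\Delta u, \Delta v \in L^2(\Omega)$. This is a positive self-adjoint operator in $\h$ with compact inverse. By the classical Weyl law (see \cite[Chapter VI]{CH}, \cite{BS}), the number $N_D(t)$ of its eigenvalues not exceeding $t$ satisfies
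\begin{equation} \label{eq:weyl}
N_D(t) \sim W t^{n/2}, \quad t \to \infty.
\end{equation}
Let ${\mathcal B}$ be the closed subspace of $L^2(\Omega)$ formed by the harmonic functions.

\begin{lem}
For all $\delta, \eta > 0$ there is a subspace ${\mathcal B}_{\delta, \eta} \subset {\mathcal B}$, of codimension at most $C\eta^{-2}\delta^{1-n}$, on which $\|h\|_{\Omega\setminus\Omega_\delta} \leq \eta\|h\|$.
\end{lem}

{\bf Proof.} Let $(h_j)$ be an orthonormal basis of ${\mathcal B}$. The value $h_j(x)$ is the mean of $h_j$ over the ball with center $x$ and radius $d(x)$, so Bessel's inequality gives $\sum_j |h_j(x)|^2 \leq \omega_n^{-1} d(x)^{-n}$. Writing $d^{-n} = n\int_d^\infty s^{-n-1} ds$ and using (\ref{eq:layer}) and $n \geq 2$, we obtain
$$\sum_j \|h_j\|^2_{\Omega\setminus\Omega_\delta} \leq \frac{n}{\omega_n}\int_\delta^\infty {\rm vol}\,(\Omega_s)\, s^{-n-1}\, ds \leq C\delta^{1-n}.$$
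The sum on the left is the squared Hilbert--Schmidt norm of the restriction map ${\mathcal B} \to L^2(\Omega\setminus\Omega_\delta)$. So this map has at most $C\eta^{-2}\delta^{1-n}$ singular values larger than $\eta$, and we take the orthogonal complement of the corresponding singular vectors. \hfill\qed

\medskip
We come to the main estimate. The restriction to the range of $\p$ is necessary, since $\p(h, h) = 0$ for every $h \in {\mathcal B}$.

\begin{prop}
For every $0 < \ep < 1$ there is a constant $C_\ep$ with the following property. If $t \geq 1$ and $L \subset D(\p) \cap \Ran\p$ is a linear subspace on which $\|\p U\| \leq t\|U\|$, then
\begin{equation} \label{eq:dim}
\dim L \leq N_D\Bigl(\frac{t}{1 - \ep}\Bigr) + C_\ep\, t^{(n-1)/2}.
\end{equation}
\end{prop}

{\bf Proof.} For $U = (u, v) \in L$ put $U_0 = (u_0, v_0) = \p_D^{-1}\p U$. The functions $u - u_0$ and $v - v_0$ are harmonic and their difference lies in $H_0^1(\Omega)$, so they are equal. Thus
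$$U = U_0 + (h, h), \qquad h \in {\mathcal B},$$
where $U_0$ and $h$ depend linearly on $U$. Let $0 < \eta \leq \delta_0$, to be chosen in terms of $\ep$, and set $\delta = \eta t^{-1/2}$. Then $K \subset \Omega\setminus\Omega_\delta$. Consider the requirements
\begin{enumerate}
\item[(i)] $U_0$ is orthogonal to the eigenfunctions of $\p_D$ with eigenvalues $\leq t/(1 - \ep)$;
\item[(ii)] $h \in {\mathcal B}_{\delta, \eta}$.
\end{enumerate}
They amount to at most $N_D(t/(1 - \ep)) + C\eta^{-n-1} t^{(n-1)/2}$ linear conditions on $U$. It is therefore enough to show that, for $\eta$ small, no $U \in L$ with $\|U\| = 1$ satisfies both.

Suppose that such a $U$ exists. Since $\|\p_D U_0\| = \|\p U\| \leq t$, condition (i) gives $\|U_0\| \leq 1 - \ep$. Hence $\ep \leq \|(h, h)\| \leq 2$, and so
\begin{equation} \label{eq:hbig}
\ep/C \leq \|h\| \leq 2.
\end{equation}
Moreover, $\|\nabla u_0\|^2 + \|\nabla v_0\|^2 = (\p_D U_0, U_0)_\h \leq t$. From (\ref{eq:layer}) and (ii) we get
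\begin{equation} \label{eq:sep}
\|u_0 - \rho v_0\|_{\Omega_\delta} \leq C\eta, \qquad \|h\|_K \leq \|h\|_{\Omega\setminus\Omega_\delta} \leq 2\eta.
\end{equation}

Now we use that $U = \p(u_1, v_1)$ for some $(u_1, v_1) \in D(\p)$. The function $w = u_1 - v_1 \in H_0^2(\Omega)$ satisfies
$$-\Delta w = u - \rho v = u_0 - \rho v_0 - mh.$$
In particular, $\|\nabla w\| \leq C\|\Delta w\| \leq C$. Taking the scalar product with $\sigma h$, we obtain
$$\int_\Omega \sigma m |h|^2\, dx = \la\sigma(u_0 - \rho v_0), h\ra + \la\sigma\Delta w, h\ra.$$
The first term on the right is $\Oc(\eta)$: both factors are bounded in $L^2(\Omega)$, and by (\ref{eq:sep}) one of them is $\Oc(\eta)$ in $L^2(\Omega_\delta)$ and the other in $L^2(\Omega\setminus\Omega_\delta)$. The second term is $\Oc(\|h\|_K) = \Oc(\eta)$ by Lemma 1, because $\Delta h = 0$. In view of (\ref{eq:sigma}),
$$m_0\|h\|^2 \leq \int_\Omega \sigma m|h|^2\, dx + C\|h\|_K^2 \leq C\eta.$$
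This contradicts (\ref{eq:hbig}) if $\eta = c\,\ep^2$ with $c = c(\Omega, m) > 0$ small enough. \hfill\qed

\section{Proof of Theorem 1}

Fix $\tau$ as in Proposition 1 and let $a > W$. Choose $0 < \ep < 1$ with $(1 - \ep)^{-n/2} W < a$, and denote by $\Phi(s)$ the right hand side of (\ref{eq:dim}) at $t = s + \tau$. The function $\Phi$ is non-decreasing, and by (\ref{eq:weyl}) there is $s_* > 0$ such that $\Phi(s) \leq a s^{n/2}$ for $s \geq s_*$. Fix an integer $J \geq \Phi(s_*)$.

Let $r > 0$. Any finite set of generalized eigenfunctions with eigenvalues in $0 < |\lambda| \leq r$ generates a $\p$-invariant subspace $F \subset D(\p)$ of finite dimension $k$, and $N(r)$ is the supremum of these dimensions. The eigenvalues of $\p|_F$ satisfy $0 < |\lambda| \leq r$. In particular, $F = \p F \subset \Ran\p$.

Give $F$ the norm of $\h$, and let $s_1 \leq \dots \leq s_k$ be the singular values of $A = (\p + \tau)|_F$. Then $s_1 \geq 1$ by Proposition 1, and
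\begin{equation} \label{eq:det}
s_1 \cdots s_k = |\det A| \leq (r + \tau)^k.
\end{equation}
On the span of the first $j$ eigenvectors of $A^* A$ we have $\|AU\| \leq s_j\|U\|$, hence $\|\p U\| \leq (s_j + \tau)\|U\|$. Proposition 2 gives $j \leq \Phi(s_j)$. For $j > J$ this forces $s_j > s_*$, and therefore $j \leq a s_j^{n/2}$. For $j \leq J$ we have $j \leq J s_j^{n/2}$, because $s_j \geq 1$. Multiplying these $k$ inequalities and using (\ref{eq:det}), we get
$$k! \leq M R^k, \qquad \text{where } R = a(r + \tau)^{n/2},\quad M = (1 + J/a)^J.$$
Consequently $e^k \leq M (eR)^k/k! \leq M e^{eR}$, that is, $k \leq eR + \log M$. The constant $M$ depends neither on $F$ nor on $r$, so
$$N(r) \leq e\, a\,(r + \tau)^{n/2} + \log M, \qquad r > 0.$$
Thus $N(r)$ is finite, and (\ref{eq:main}) follows since $a > W$ was arbitrary. \hfill\qed

\begin{rem}
We never differentiated $m$, and the smoothness of $\partial\Omega$ entered the estimates only through (\ref{eq:layer}), which holds in bounded Lipschitz domains. The law (\ref{eq:weyl}) holds for bounded measurable weights \cite{BS}. So, with the same definition of $\p$ and the same proof, Theorem 1 is valid for a bounded Lipschitz domain and a real $m \in L^\infty(\Omega)$, provided that ${\rm ess\,inf}\,\rho > 0$ and that near each component of $\partial\Omega$ either $m \geq m_0$ or $m \leq -m_0$, for some $m_0 > 0$.
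\end{rem}

\end{document}
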